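\documentclass[prb,twocolumn,aps,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Exact bounds on the Fermi surface of a paired Fermi gas in two and three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A t-matrix calculation \cite{Marsiglio-2015} has indicated that the Fermi surface underlying the pseudo-gap of an attractive Fermi gas collapses at the same ratio of pair size to inter-particle distance $d_n$ in two (2D) and three (3D) dimensions. Whether this ratio controls the Fermi surface beyond that approximation has remained open. Here we show that it does, through an exact inequality for the occupied spectral weight $n_k$ that holds at any coupling and temperature. In 2D at zero temperature it reads $n_k^2\,k/k_F\le\sqrt3\,(\ell/d_n)^3$, with a constant that is optimal within a factor $1.51$. The pair size $\ell$ is fixed by the contact and the static spin and density responses, which can be measured also in the normal phase. At $\ell/d_n=0.4$, at most $20\%$ of the Fermi volume can survive in 2D and $17\%$ in 3D.
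\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

In a cuprate superconductor, pairing is one of several possible causes for the loss of low-energy spectral weight above the critical temperature $T_c$. Ultra-cold Fermi gases isolate this cause, and momentum-resolved radio-frequency spectroscopy has revealed pairing gaps in these gases both in 3D \cite{Stewart-2008} and in 2D \cite{Feld-2011}. The interpretation of such a gap is ambiguous, since a gas of molecules has one too, and in 2D a molecule exists at every coupling. One speaks of a \emph{pseudo-gap} only when the gap opens on an underlying Fermi surface.

Marsiglio \emph{et al.} \cite{Marsiglio-2015} searched for this surface in 2D with a non-self-consistent t-matrix, as had been done in 3D \cite{Perali-2011}. They followed the wave vector $k_L$ at which the lower spectral peak bends back, and found it to vanish for $-0.1\lesssim\eta\lesssim0$, where $\eta=-\ln(k_Fa)$ and $a$ is the scattering length. In terms of the variable of Ref.~\onlinecite{PS-1994}, the collapse occurred at $\xi_{\rm pair}/d_n\simeq0.4$ in both dimensions. This conclusion rests on an approximation with no small parameter, and $\xi_{\rm pair}$ was taken from the zero-temperature mean field.

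Other work on this problem includes:
(a) Refs.~\onlinecite{Ngampruetikorn-2013,Barth-2014}, where the virial expansion produced back-bending without a Fermi surface, as is known to occur at large wave vector \cite{Schneider-2010};
(b) Refs.~\onlinecite{Bauer-2014,Li-2026}, which used partly or fully self-consistent pairing approximations;
(c) unbiased Monte Carlo calculations of the ground-state spectral function \cite{Vitali-2017} and of normal-phase thermodynamics \cite{He-2022,Ramachandran-2022}, at selected couplings;
(d) experiments on many-body pairing in 2D \cite{Murthy-2018} and on the common behavior of the gap in 2D and 3D \cite{Sobirey-2022};
(e) exact results, among which Tan's relations \cite{Tan-2008,Werner-2012} fix $n_k$ pointwise only at large $k$, while the Kubo-Kishi bound on the spin susceptibility \cite{Kubo-1990} becomes empty in the zero-range limit.
We know of no exact relation between the pair size and the Fermi surface.

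Our results are as follows.

\noindent
(i) We derive \emph{two inequalities} that tie the single-particle spectrum to the contact and to static susceptibilities. Both become equalities in the molecular limit. To our knowledge they are new.

\noindent
(ii) From them we obtain an \emph{upper bound on the occupied spectral weight} at any wave vector, and hence on the size of the underlying Fermi sea. No ansatz for the state or for the self-energy is made. A converse bound guarantees a Fermi sea at weak coupling.

\noindent
(iii) The upper bound singles out a \emph{pair size} $\ell$ that is defined above $T_c$ as well as below. At zero temperature, the surviving fraction of the Fermi volume is at most $48(\ell/d_n)^6$ in 2D and $7.81(\ell/d_n)^{21/5}$ in 3D.

\noindent
(iv) The spectral weight is an essential part of the criterion. In 2D, $k_L$ remains finite in the extreme molecular limit at every $T>0$, so that it cannot mark the boundary by itself.

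Section II derives the two inequalities and Section III tests them on solvable cases. Section IV obtains the bounds on the Fermi sea and expresses them through a single variable. Section V concludes. Result (iv) is derived in the Appendix.

\section{Exact inequalities for the contact interaction}
\label{sec:inequalities}

\begin{center}
{\bf A. Model and notation}
\end{center}

We consider a spin-balanced gas of density $n$ in dimension $d=2$ or $3$ (with $\hbar=k_B=1$):
\begin{equation}
H=\sum_{\mathbf k\sigma}(\varepsilon_{\mathbf k}-\mu)\,c^\dagger_{\mathbf k\sigma}c_{\mathbf k\sigma}
-U\!\int\! d\mathbf r\,\hat n_\uparrow(\mathbf r)\hat n_\downarrow(\mathbf r),
\end{equation}
where $\varepsilon_{\mathbf k}=k^2/2m$. The model is defined on a finite periodic lattice of volume $V$, with $U>0$ tuned to give the scattering length $a$ as the lattice spacing vanishes \cite{Werner-2012}. The dimer binding energy is $\varepsilon_0=1/(ma^2)$. Averages refer to the Gibbs state at temperature $T$, and $T=0$ is understood as a limit.

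The inequalities of this Section hold on every such lattice. To use them in the continuum, we assume only that the quantities defined below have thermodynamic and zero-range limits, and that these limits are isotropic.

We write $\int_{\mathbf k}$ for $V^{-1}\sum_{\mathbf k}\to\int d\mathbf k/(2\pi)^d$, and set $S_2=2\pi$ and $S_3=4\pi$. The Fermi wave vector is given by $n/2=S_dk_F^d/[d(2\pi)^d]$, and $\varepsilon_F=T_F=k_F^2/2m$.

Let $A(\mathbf k,\omega)$ be the spectral function and $f(\omega)$ the Fermi function. We need two moments of the occupied spectrum:
\begin{align}
n_{\mathbf k}&=\int\! d\omega\, f(\omega)A(\mathbf k,\omega),\\
F_{\mathbf k}&=\int\! d\omega\,(\varepsilon_{\mathbf k}-\mu-\omega)\,f(\omega)A(\mathbf k,\omega).
\label{F-definition}
\end{align}
The first is the momentum distribution per spin. The second is the first moment of the momentum-resolved radio-frequency signal with respect to the detuning. Since $\int d\omega\,\omega fA=\langle c^\dagger_{\mathbf k\uparrow}[c_{\mathbf k\uparrow},H]\rangle$, one has
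\begin{equation}
F_{\mathbf k}=\frac{U}{\sqrt V}\int\! d\mathbf r\,e^{-i\mathbf k\cdot\mathbf r}
\langle c^\dagger_{\mathbf k\uparrow}\,\hat n_\downarrow(\mathbf r)\,\psi_\uparrow(\mathbf r)\rangle ,
\label{F-operator}
\end{equation}
with $\psi_\uparrow$ the field operator. The contact density \cite{Tan-2008,Werner-2012} is $C=m^2U^2\langle\hat n_\uparrow(0)\hat n_\downarrow(0)\rangle$, normalized so that $n_k\to C/k^4$.

In terms of the eigenvalues $E_i$ of $H$ and their Gibbs weights $p_i$, the static susceptibility of an operator $X$ is
\begin{equation}
\chi[X]=\sum_{ij}|X_{ij}|^2\,\frac{p_j-p_i}{E_i-E_j},
\end{equation}
where the ratio equals $p_i/T$ when $E_i=E_j$. With $\rho_{\mathbf q\sigma}=\sum_{\mathbf k}c^\dagger_{\mathbf k+\mathbf q\sigma}c_{\mathbf k\sigma}$, the density and spin susceptibilities are $\chi_{c,s}(q)=\chi[\rho_{\mathbf q\uparrow}\pm\rho_{\mathbf q\downarrow}]/V$. They will enter through
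\begin{equation}
\frac1{\chi(q)}=\frac1{\chi_s(q)}+\frac1{\chi_c(q)},\qquad
\alpha(q)=\frac{\chi(q)}{q^2}.
\end{equation}
Since $\chi\le\chi_s$, all our bounds remain true if only $\chi_s$ is known and is used in place of $\chi$.

\begin{center}
{\bf B. Spectral moment and contact}
\end{center}

The sum of $F_{\mathbf k}$ over $\mathbf k$ is the clock shift, which diverges in the absence of final-state interactions \cite{Punk-2007}. The sum of its square, however, is bounded.

Define $\psi_F=V^{-1/2}\sum_{\mathbf k}F_{\mathbf k}c_{\mathbf k\uparrow}$. Equation (\ref{F-operator}) and translation invariance give
\begin{equation}
\int_{\mathbf k}F_{\mathbf k}^2=U\langle\psi_F^\dagger\,\hat n_\downarrow(0)\,\psi_\uparrow(0)\rangle .
\end{equation}
The operator $\hat n_\downarrow(0)$ is non-negative and commutes with the spin-up fields. By the Cauchy-Schwarz inequality, the square of the right-hand side is therefore at most $(C/m^2)\langle\hat n_\downarrow(0)\psi_F^\dagger\psi_F\rangle$. The Pauli principle gives $\psi_F^\dagger\psi_F\le\{\psi_F^\dagger,\psi_F\}=\int_{\mathbf k}F_{\mathbf k}^2$. We thus obtain the first inequality:
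\begin{equation}
\int_{\mathbf k}F_{\mathbf k}^2\;\le\;\frac{n}{2}\,\frac{C}{m^2}.
\label{contact-bound}
\end{equation}

\begin{center}
{\bf C. Momentum distribution and static response}
\end{center}

We start from the Bogoliubov inequality \cite{Hohenberg-1967}
\begin{equation}
|\langle[X^\dagger,B]\rangle|^2\le\chi[X]\,\langle[B^\dagger,[H,B]]\rangle .
\label{Bogoliubov}
\end{equation}
It is the Cauchy-Schwarz inequality for $\langle[X^\dagger,B]\rangle=\sum_{ij}X^*_{ij}B_{ij}(p_j-p_i)$, the double commutator being $\sum_{ij}|B_{ij}|^2(p_j-p_i)(E_i-E_j)$. As in the equations-of-motion method \cite{Rowe-1968}, we let $B$ be a general particle-hole operator. We take
\begin{equation}
X=\rho_{\mathbf q\uparrow}+\lambda\rho_{\mathbf q\downarrow},\qquad
B=\sum_{\mathbf k}b_{\mathbf k}\,c^\dagger_{\mathbf k+\mathbf q\uparrow}c_{\mathbf k\uparrow},
\end{equation}
with real $\lambda$ and $b_{\mathbf k}$. Then
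\begin{equation}
\langle[X^\dagger,B]\rangle=\sum_{\mathbf k}b_{\mathbf k}(n_{\mathbf k}-n_{\mathbf k+\mathbf q})
\end{equation}
does not depend on $\lambda$. By spin symmetry $\chi[X]/V=[(1+\lambda)^2\chi_c+(1-\lambda)^2\chi_s]/4$, whose minimum over $\lambda$ is $\chi(q)$.

The kinetic energy contributes $\sum_{\mathbf k}b_{\mathbf k}^2(\varepsilon_{\mathbf k+\mathbf q}-\varepsilon_{\mathbf k})(n_{\mathbf k}-n_{\mathbf k+\mathbf q})$ to the double commutator. The interaction acts on the spin-up particles as a potential $W(\mathbf r)=-U\hat n_\downarrow(\mathbf r)\le0$. Its contribution is the average of the second-quantized form of the one-particle operator
\begin{equation}
\mathsf b^\dagger W\mathsf b+\mathsf bW\mathsf b^\dagger-\mathsf b^\dagger\mathsf bW-W\mathsf b\mathsf b^\dagger ,
\end{equation}
where $\mathsf b=\sum_{\mathbf k}b_{\mathbf k}|\mathbf k+\mathbf q\rangle\langle\mathbf k|$.

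The first two terms are non-positive, because the interaction is attractive, and can be dropped. In the last two, $\mathsf b^\dagger\mathsf b$ and $\mathsf b\mathsf b^\dagger$ are diagonal in the wave vector. By Eq.~(\ref{F-operator}) and the reality of $F_{\mathbf k}$, these terms give $\sum_{\mathbf k}b_{\mathbf k}^2(F_{\mathbf k}+F_{\mathbf k+\mathbf q})$. No two-particle correlation function is left, and we obtain the second inequality:
\begin{equation}
\left[\int_{\mathbf k}b_{\mathbf k}(n_{\mathbf k}-n_{\mathbf k+\mathbf q})\right]^2
\le\chi(q)\int_{\mathbf k}b_{\mathbf k}^2\,D_{\mathbf k,\mathbf k+\mathbf q},
\label{response-bound}
\end{equation}
where
\begin{equation}
D_{\mathbf k,\mathbf k'}=(\varepsilon_{\mathbf k'}-\varepsilon_{\mathbf k})(n_{\mathbf k}-n_{\mathbf k'})+F_{\mathbf k}+F_{\mathbf k'} .
\end{equation}
The double commutator is non-negative for every $b$, so that $D\ge0$. The best choice of $b$ yields
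\begin{equation}
\chi(q)\ge\int_{\mathbf k}\frac{(n_{\mathbf k}-n_{\mathbf k+\mathbf q})^2}{D_{\mathbf k,\mathbf k+\mathbf q}} .
\label{Lindhard-bound}
\end{equation}
A step in $n_k$ thus forces a large spin response unless $F_k$ is large, and Eq.~(\ref{contact-bound}) limits how large $F_k$ can be.

\section{Comparison with solvable cases}
\label{sec:comparison}

\begin{center}
{\bf A. Ideal gas and BCS mean field}
\end{center}

For $U=0$ one has $F_k=0$, and the right-hand side of Eq.~(\ref{Lindhard-bound}) is the Lindhard function of one spin component. Both $\chi_s$ and $\chi_c$ are twice this function, so that equality holds for all $q$ and $T$. To leading order in $U$ at $T=0$, $F_k=Un\,n_k/2$ and $C=(mUn/2)^2$, and Eq.~(\ref{contact-bound}) is an equality too.

In the BCS mean field at $T=0$, write $n_k=\sin^2\theta_k$ and $E_k=[(\varepsilon_k-\mu)^2+\Delta^2]^{1/2}$, with $\sin2\theta_k=\Delta/E_k$. Then $F_k=\Delta^2/2E_k$, $C=m^2\Delta^2$, and
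\begin{equation}
\chi_s(q)=2\int_{\mathbf k}\frac{\sin^2(\theta_{\mathbf k}-\theta_{\mathbf k+\mathbf q})}{E_{\mathbf k}+E_{\mathbf k+\mathbf q}} .
\end{equation}
For $q\to0$, $\chi_c$ stays finite, so that $\chi\simeq\chi_s$ and
\begin{equation}
\alpha(0)=\frac1d\int_{\mathbf k}\frac{|\nabla\theta_k|^2}{E_k}
=\frac1d\int_{\mathbf k}\frac{|\nabla n_k|^2}{2F_k}.
\end{equation}
The last expression is the right-hand side of Eq.~(\ref{Lindhard-bound}) divided by $q^2$. The mean field therefore saturates this inequality at small $q$ \emph{for all couplings}.

In 2D, $\mu=\varepsilon_F-\varepsilon_0/2$ and $\Delta^2=2\varepsilon_F\varepsilon_0$ \cite{Randeria-1990}, which gives
\begin{equation}
\alpha(0)=\frac{\Delta^2}{8\pi}\int_0^\infty\!\frac{\varepsilon\,d\varepsilon}{E^5}
=\frac{\varepsilon_F}{6\pi\varepsilon_0(\varepsilon_0+2\varepsilon_F)} .
\label{alpha-mean-field}
\end{equation}

\begin{center}
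{\bf B. Molecular limit}
\end{center}

For $k_Fa\to0^+$ the gas consists of independent dimers with normalized wave function $\phi_k\propto(k^2+a^{-2})^{-1}$. One has
\begin{equation}
n_k=\frac n2\phi_k^2=\frac{C}{(k^2+a^{-2})^2},\quad
F_k=\Big(\frac{k^2}{m}+\varepsilon_0\Big)n_k .
\label{molecular}
\end{equation}
Hence $F_k^2=Cn_k/m^2$, and Eq.~(\ref{contact-bound}) is an equality.

The quantity $\alpha(0)$ is $n/2$ times the polarizability of a dimer under opposite forces on its two atoms. The $p$-wave continuum is free, so that $\alpha(0)=(n/d)\int_{\mathbf k}|\nabla\phi_k|^2/(k^2/m+\varepsilon_0)$. This saturates Eq.~(\ref{Lindhard-bound}). The values are collected in Table~\ref{table-dimers}.

\begin{table}[h]
\caption{Contact, spin polarizability, and mean square size of a dimer in the molecular limit.}
\label{table-dimers}
\centering
\begin{tabular}{cccc}
\hline\hline
 & $C$ & $\alpha(0)$ & $\langle r^2\rangle$\\
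\hline
2D & $2\pi n/a^2$ & $nma^4/6$ & $2a^2/3$\\
3D & $4\pi n/a$ & $nma^4/16$ & $a^2/2$\\
\hline
\end{tabular}
\end{table}

\section{The underlying Fermi surface}
\label{sec:Fermi-surface}

\begin{center}
{\bf A. Limits on the pseudo-gap and molecular regimes}
\end{center}

A BCS-like spectrum, such as that used to extract $k_L$ in Ref.~\onlinecite{Marsiglio-2015}, carries occupied weight $n_k=1/2$ where it bends back. The same condition is a standard marker of a remnant Fermi surface \cite{Sensarma-2007}. We shall bound $n_k$ at arbitrary $k$, which covers any choice of this threshold.

Choose any $q>0$, and let $\bar n_k$ be the average of the momentum distribution over a disk (2D) or ball (3D) of diameter $q$ centered at $\mathbf k$. Thus $q$ acts as a momentum resolution. We show that, \emph{for any coupling and temperature and for all $k\ge q$}, in 2D
\begin{equation}
\bar n_k^2\le4\pi\,\frac{\alpha(q)\sqrt C}{m}\,\frac{k_F}{k}+\frac{3\pi\chi(q)}{m},
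\label{main-2D}
\end{equation}
and in 3D
\begin{align}
\bar n_k^2\le{}&\frac{12\pi^2}{\sqrt{15}}\,\frac{\alpha(q)\sqrt C}{m}\,
\frac{k_F^{3/2}}{k^{5/2}}\Big(1+\frac{q^2}{k^2}\Big)\nonumber\\
&+\frac{9(2+\sqrt2)\pi^2}{5}\,\frac{\chi(q)}{mk}.
\label{main-3D}
\end{align}

Let $h=q/2$, let $\mathbf e$ be a unit vector, and denote by $\langle\cdots\rangle_{\mathbf e}$ the average over its directions. With $\delta_{\mathbf e}(\mathbf p)=n_{\mathbf p-h\mathbf e}-n_{\mathbf p+h\mathbf e}$, Gauss's theorem gives $\nabla\bar n_{\mathbf p}=-(d/q)\langle\mathbf e\,\delta_{\mathbf e}(\mathbf p)\rangle_{\mathbf e}$. We integrate the radial component from $p=k$ to infinity, where $\bar n_p$ vanishes:
\begin{equation}
S_d\,\bar n_k=\frac dq\Big\langle\int\! d\mathbf p\;\zeta\,w(p)\,\delta_{\mathbf e}(\mathbf p)\Big\rangle_{\mathbf e},
\end{equation}
where $\zeta=\mathbf e\cdot\mathbf p/p$ and $w(p)=p^{1-d}\Theta(p-k)$.

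For each $\mathbf e$ we apply Eq.~(\ref{response-bound}) with $\mathbf q=q\mathbf e$ and $b_{\mathbf p-h\mathbf e}=\zeta w(p)$. All integrals converge absolutely, because $n_p$ is integrable and $F_p$ is square integrable. The square of an average does not exceed the average of the square, so that
\begin{equation}
\bar n_k^2\le\frac{(2\pi)^dd^2}{S_d^2}\,\alpha(q)\,(J_F+J_K),
\label{two-terms}
\end{equation}
with
\begin{align}
J_F&=2\Big\langle\int\! d\mathbf p\;\zeta^2w^2F_{\mathbf p+h\mathbf e}\Big\rangle_{\mathbf e},\\
J_K&=\frac qm\Big\langle\int\! d\mathbf p\;g_{\mathbf e}(\mathbf p)\,\delta_{\mathbf e}(\mathbf p)\Big\rangle_{\mathbf e},
\quad g_{\mathbf e}=\zeta^3p\,w^2 .
\end{align}
The two terms containing $F$ have been combined by sending $\mathbf e\to-\mathbf e$.

\emph{The term $J_F$.} By the Cauchy-Schwarz inequality,
\begin{equation}
J_F^2\le\frac{4S_d\,k^{4-3d}}{d(3d-4)}
\Big\langle\int_{p>k}\! d\mathbf p\;\zeta^2F^2_{\mathbf p+h\mathbf e}\Big\rangle_{\mathbf e},
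\end{equation}
the prefactor being $4\langle\int d\mathbf p\,\zeta^2w^4\rangle_{\mathbf e}$. Put $\mathbf p'=\mathbf p+h\mathbf e$. Then $p'\ge k/2$, and $t=h/p'\le q/k\le1$. If $\vartheta$ is the angle between $\mathbf e$ and $\mathbf p'$,
\begin{equation}
\zeta^2=1-\frac{\sin^2\vartheta}{1-2t\cos\vartheta+t^2}.
\end{equation}
Extending the average to all $\vartheta$ can only increase the integral.

In 2D, the Fourier series $(1-2t\cos\vartheta+t^2)^{-1}=(1+2\sum_{j\ge1}t^j\cos j\vartheta)/(1-t^2)$ gives $\langle\zeta^2\rangle_{\mathbf e}=1/2$. In 3D, pairing $\vartheta$ with $\pi-\vartheta$ shows that the fraction averages to at least $2/[3(1+t^2)]$, whence $\langle\zeta^2\rangle_{\mathbf e}\le(1+2t^2)/3$. In both cases $\langle\zeta^2\rangle_{\mathbf e}\le\gamma^2/d$, with $\gamma=1$ in 2D and $\gamma=1+q^2/k^2$ in 3D.

Equation (\ref{contact-bound}) reads $\int d\mathbf p\,F_p^2\le S_dk_F^dC/(dm^2)$. Therefore
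\begin{equation}
J_F\le\frac{2\gamma S_d}{\sqrt{d^3(3d-4)}}\,\frac{\sqrt C}{m}\,k_F^{d/2}\,k^{2-3d/2}.
\label{JF}
\end{equation}

\emph{The term $J_K$.} A shift of variables gives
\begin{equation}
J_K=\frac qm\int\! d\mathbf p\;n_p\,
\langle g_{\mathbf e}(\mathbf p+h\mathbf e)-g_{\mathbf e}(\mathbf p-h\mathbf e)\rangle_{\mathbf e}.
\label{JK}
\end{equation}
In 2D we write this as $(2q/m)\int d\mathbf p\,n_pG(p)$, with $G(p)=\langle g_{\mathbf e}(\mathbf p+h\mathbf e)\rangle_{\mathbf e}$, and show that $G\ge0$. Represent $\mathbf p+h\mathbf e$ by $z=h+pe^{i\vartheta}$. Then $g_{\mathbf e}=0$ for $|z|<k$, while for $|z|>k$
\begin{equation}
g_{\mathbf e}=\frac{({\rm Re}\,z)^3}{|z|^4}=\frac14\,{\rm Re}\Big(\frac{z}{\bar z^2}+\frac3{\bar z}\Big).
\label{g-complex}
\end{equation}
For $p\le h$ one has $|z|\le k$, and $G=0$. For $p>h$, the expansion of the bracket in powers of $h/p$ contains only harmonics $e^{ij\vartheta}$ with $j\ge1$. The expression (\ref{g-complex}) then averages to zero over the full circle. It is positive on an arc centered at $\vartheta=0$ and negative elsewhere, and the condition $|z|>k$ also selects an arc centered at $\vartheta=0$. Hence $G\ge0$, with $G=0$ for $p>k+h$.

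The integral of $G$ equals that of $g_{\mathbf e}$ over a large disk displaced by $h\mathbf e$. The centered disk gives zero by parity. As the radius diverges, the displacement adds $h\int_0^{2\pi}d\vartheta\cos^4\vartheta=3\pi h/4$. Since $n_p\le1$, we conclude that
\begin{equation}
J_K\le\frac{3\pi q^2}{4m}\qquad({\rm 2D}).
\label{JK-2D}
\end{equation}

In 3D, the difference in Eq.~(\ref{JK}) is the integral of
\begin{equation}
\mathbf e\cdot\nabla g_{\mathbf e}=\frac{\zeta^4}{k^3}\,\delta(p-k)+\frac{3\zeta^2(1-2\zeta^2)}{p^4}\,\Theta(p-k)
\end{equation}
along a segment of length $q$. Since $0\le n_p\le1$, $J_K$ is at most $q^2/m$ times the integral of the positive part of this expression:
\begin{equation}
J_K\le\frac{4\pi q^2}{mk}\Big(\frac15+\frac{\sqrt2}{10}\Big)\qquad({\rm 3D}).
\label{JK-3D}
\end{equation}
Inserting Eqs.~(\ref{JF}), (\ref{JK-2D}), and (\ref{JK-3D}) into Eq.~(\ref{two-terms}) completes the derivation of Eqs.~(\ref{main-2D}) and (\ref{main-3D}).

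There is also a bound in the opposite direction. Let $k_{1/2}$ be the supremum of the wave vectors with $n_k\ge1/2$ (zero if there are none). Suppose that $\mu>0$ and $k_{1/2}<k_\mu=\sqrt{2m\mu}$, and take $k$ between the two.

The empty spectrum $(1-f)A$ has weight $1-n_k$ and a mean frequency $\omega_+$. Since $fA=e^{-\omega/T}(1-f)A$, Jensen's inequality gives $n_k\ge(1-n_k)e^{-\omega_+/T}$. For $n_k<1/2$ this implies $\omega_+>0$. On the lattice, the first moment of the full spectral function is $\varepsilon_k-\mu-Un/2$. Subtracting the occupied part by Eq.~(\ref{F-definition}), we get
\begin{equation}
0<(1-n_k)\,\omega_+\le(1-n_k)(\varepsilon_k-\mu)+F_k ,
\end{equation}
so that $F_k\ge(\mu-\varepsilon_k)/2$. Equation (\ref{contact-bound}) then requires
\begin{equation}
\int_{k_{1/2}}^{k_\mu}\! dk\,k^{d-1}(k_\mu^2-k^2)^2\le\frac{16}{d}\,Ck_F^d .
\end{equation}
In 2D this reads, at any temperature,
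\begin{equation}
k_{1/2}^2\ge k_\mu^2-(48\,Ck_F^2)^{1/3}.
\label{converse}
\end{equation}
A Fermi sea must therefore exist whenever $\mu>0$ and $C<k_\mu^6/(48k_F^2)$, which is the case at sufficiently weak coupling in the degenerate gas.

\begin{center}
{\bf B. The pair size as a common variable}
\end{center}

Coupling and temperature enter the leading terms of Eqs.~(\ref{main-2D}) and (\ref{main-3D}) only through $\alpha^2C$. The combination $\alpha^2C/(m^2n^3)$ is a length to the power $d+4$. We take this length as the pair size $\ell$, normalized by Table~\ref{table-dimers} to equal the root-mean-square size of a dimer in the molecular limit:
\begin{equation}
\ell^6=\frac{16\,\alpha^2C}{3\pi m^2n^3}\ \ ({\rm 2D}),\quad
\ell^7=\frac{4\sqrt2\,\alpha^2C}{\pi m^2n^3}\ \ ({\rm 3D}).
\label{pair-size}
\end{equation}
As in Ref.~\onlinecite{Marsiglio-2015}, $d_n=(\pi n)^{-1/2}$ in 2D and $d_n=(4\pi n/3)^{-1/3}$ in 3D.

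Consider first $T=0$. If the spin excitations have a gap $E_s$, the $f$-sum rule gives $\chi_s(q)\le nq^2/(mE_s^2)$, and $\alpha$ stays finite as $q\to0$. (Otherwise $\ell$ may be infinite, and there is nothing to bound.) In this limit $\bar n_k\to n_k$ and $\chi(q)\to0$, so that
\begin{align}
n_k^2\,\frac{k}{k_F}&\le\sqrt3\,\Big(\frac{\ell}{d_n}\Big)^3&&({\rm 2D}),
\label{universal-2D}\\
n_k^2\Big(\frac{k}{k_F}\Big)^{5/2}&\le1.386\,\Big(\frac{\ell}{d_n}\Big)^{7/2}&&({\rm 3D}).
\label{universal-3D}
\end{align}
These hold in particular at the back-bending wave vector $k_L$, however it is extracted.

The constants are close to optimal. For the distribution (\ref{molecular}) in 2D, the left-hand side of Eq.~(\ref{universal-2D}) is $(k_Fa)^3y/(1+y^2)^4$ with $y=ka$. At $y^2=1/7$ it reaches $0.2215(k_Fa)^3$, while the right-hand side is $(k_Fa)^3/3$. The constant $\sqrt3$ thus cannot be lowered by more than a factor $1.51$, and the exponent of $\ell/d_n$ cannot be raised. In 3D the maximum is at $y^2=5/11$, and the corresponding factor is $2.8$.

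Setting $n_k=1/2$, the surviving fraction of the Fermi volume obeys
\begin{equation}
\Big(\frac{k_{1/2}}{k_F}\Big)^d\le
\begin{cases}
48\,(\ell/d_n)^6&({\rm 2D}),\\
7.81\,(\ell/d_n)^{21/5}&({\rm 3D}).
\end{cases}
\label{volume}
\end{equation}
An intact Fermi sea ($k_{1/2}\ge k_F$) requires $\ell/d_n>0.52$ in 2D and $\ell/d_n>0.61$ in 3D. At $\ell/d_n=0.4$ the two bounds are $0.20$ and $0.17$, and at $\ell/d_n=0.3$ they are $0.035$ and $0.050$. In both dimensions, therefore, nearly all of the Fermi sea is gone once $\ell/d_n$ falls below the value reported in Ref.~\onlinecite{Marsiglio-2015}.

In the normal phase $\chi_s(0)>0$, and $q$ must be kept finite. With $\ell$ evaluated from $\alpha(q)$, Eq.~(\ref{main-2D}) shows that in 2D any $k\ge q$ with $\bar n_k\ge1/2$ satisfies
\begin{equation}
\frac{k}{k_F}\le\frac{4\sqrt3\,(\ell/d_n)^3}{1-12\,\chi(q)/\chi_P},
\label{normal-phase}
\end{equation}
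provided $\chi(q)<\chi_P/12$, where $\chi_P=m/\pi$ is the Pauli susceptibility. This holds for every $q$ that meets the condition, and one may select the best. On the BEC side at $T\ll\varepsilon_0$, the uniform susceptibility comes from broken pairs and is exponentially small in $\varepsilon_0/T$. One can then take $q$ small, and Eq.~(\ref{normal-phase}) reduces to Eq.~(\ref{volume}) even above $T_c$.

The length $\ell$ coincides with $\xi_{\rm pair}$ in the molecular limit, but not in general. To relate it to the coupling we may use mean-field inputs, so that the numbers in this paragraph are only estimates. In 2D, Eq.~(\ref{alpha-mean-field}) and $\varepsilon_0=2\varepsilon_Fe^{2\eta}$ give
\begin{equation}
4\sqrt3\,\Big(\frac{\ell}{d_n}\Big)^3=\frac43\,\frac{e^{-\eta}}{1+e^{2\eta}} .
\end{equation}
At $\eta=0$ one finds $\ell/d_n=0.46$, against $\xi_{\rm pair}/d_n\simeq0.4$. The bound (\ref{volume}) drops below unity at $\eta\simeq-0.2$, and equals $0.44$, $0.047$, and $0.0034$ at $\eta=0$, $0.5$, and $1$. It thus becomes restrictive just where the t-matrix places the boundary.

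\section{Concluding remarks}
\label{sec:conclusions}

The link between the pair size and the collapse of the Fermi surface, found numerically within the t-matrix approximation in Ref.~\onlinecite{Marsiglio-2015}, has an exact counterpart. Equations (\ref{main-2D}) and (\ref{main-3D}) hold throughout the BCS-BEC crossover, above and below $T_c$, and at zero temperature they reduce to bounds in the single variable $\ell/d_n$. Together with Eq.~(\ref{converse}), they confine the Fermi sea from both sides.

These results are bounds, and they do not locate a sharp boundary. They do not force $k_{1/2}$ to vanish at a finite coupling, since a very small Fermi pocket remains allowed. Nor do they determine the temperature at which the pseudo-gap closes. We have also not evaluated the exact $\ell$ in the crossover region.

That evaluation needs only the contact and $\chi_s(q)$. Both are static quantities, within reach of the Monte Carlo methods of Refs.~\onlinecite{He-2022,Ramachandran-2022} without analytic continuation. Equations (\ref{contact-bound}) and (\ref{Lindhard-bound}) also provide tests that any approximate or reconstructed spectral function has to pass.

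\appendix
\section{BACK-BENDING OF THE SPECTRAL PEAK IN THE BEC LIMIT}
\label{sec:appendix}

References \onlinecite{Ngampruetikorn-2013,Barth-2014} found back-bending without a Fermi surface in the non-degenerate 2D gas. Here we show analytically that it persists at any degeneracy in the molecular limit.

Let $\eta\to+\infty$ at fixed $T/T_F>0$. The residual interactions then vanish as $1/\eta$, and so the gas is normal \cite{Petrov-2003}. In this limit it is an ideal Bose gas of dimers with mass $2m$, density $n/2$, and fugacity $z_B=1-e^{-T_F/2T}$. A dimer state of wave vector $\mathbf Q$ has occupation $N(Q^2/4mT)$, where $N(y)=(z_B^{-1}e^y-1)^{-1}$.

Removing an atom of wave vector $\mathbf k$ from this dimer leaves a free atom of wave vector $\mathbf Q-\mathbf k$. With $\mathbf p=\mathbf k-\mathbf Q/2$, energy conservation gives
\begin{equation}
\omega+\mu+\varepsilon_0=\frac{k^2}{2m}-\frac{p^2}{m}=T\Big(\frac s2-u\Big),
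\end{equation}
where $s=k^2/mT$ and $u=p^2/mT\ge0$. The threshold $u=0$ is the one noted in Ref.~\onlinecite{Barth-2014}. Here $f(\omega)\to1$, and $\phi_p$ is constant on the relevant scale. The lower branch of $A(\mathbf k,\omega)$ is then proportional to
\begin{equation}
I_s(u)=\int_0^{2\pi}\frac{d\vartheta}{2\pi}\,N(s+\delta),\quad
\delta=u-2\sqrt{su}\cos\vartheta .
\end{equation}

Put $\tau=1-z_Be^{-s}$, and take $2s\le1-z_B$, so that $\tau\ge2s$. Since $\delta\ge-s$, one has $\tau+\delta>0$. The inequality $e^\delta\ge1+\delta$ gives $N(s+\delta)\le N(s)\,\tau/(\tau+\delta)$. Averaging over $\vartheta$,
\begin{equation}
I_s(u)\le\frac{\tau\,I_s(0)}{\sqrt{\tau^2+u^2+2u(\tau-2s)}}<I_s(0)
\end{equation}
for all $u>0$. In this range of $s$ the peak sits at the threshold and disperses \emph{upward} as $k^2/2m$.

For large $s$, instead, $I_s(u)$ is exponentially small in $s$ when $u\le3s/4$, whereas $I_s(s)$ is of order $s^{-1/2}$. The peak then lies at $u>3s/4$, and its frequency tends to $-\infty$. The dispersion must therefore bend back, at a wave vector
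\begin{equation}
k_L\ge\frac{k_F}{2}\sqrt{\frac{T}{T_F}}\;e^{-T_F/4T}.
\end{equation}

Thus $k_L/k_F$ stays finite while $\ell/d_n\to0$. There is no conflict with Eq.~(\ref{main-2D}), because the weight at $k_L$ is at most $(k_Fa)^2$. It follows that no bound on $k_L$ alone can vanish with the pair size in the 2D normal phase.

The situation differs in 3D at $T_c$, where $z_B=1$. The angular average of $N$ then diverges logarithmically at $u=s$, the peak disperses as $-k^2/2m$, and $k_L=0$. The position of the peak can thus behave differently in the two dimensions at the same value of $\ell/d_n$, while its weight obeys the bounds of Section IV in both.

\end{document}
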